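\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Dr}{D^{(r)}}
\newcommand{\DrT}{(D^{(r)})^{\top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Adaptive Risk Bound\\ for Trend Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guntuboyina, Lieu, Chatterjee and Sen proved a sharp oracle inequality for constrained trend filtering of every order $r\ge1$. It shows that a discrete spline with $k$ suitably separated knots is estimated at the rate $\frac{k+1}{n}\log\frac{en}{k+1}$. We give a short, self-contained proof of this inequality at full strength. The proof uses the discrete Rolle theorem, a smooth interpolation of the knot signs and Doob's maximal inequality. It needs no metric entropy, no description of tangent cones and no matrix computations. The same argument gives the same rate for the penalized estimator of every order, and it applies to sub-Gaussian errors.

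\medskip\noindent
\emph{Keywords:} discrete splines, higher order total variation, interpolating vector, monotone sequences, sharp oracle inequality.
\end{abstract}

\section{Introduction}

Suppose that an unknown regression function is observed with noise at $n$ equally spaced points. Collecting its values in a vector $\theta^*\in\R^n$, we write the data as
\[
Y=\theta^*+\sigma Z,\qquad Z\sim N_n(0,I_n),
\]
and we judge an estimator $\hat\theta$ by its risk $R(\hat\theta,\theta^*):=\frac1n\E\|\hat\theta-\theta^*\|^2$, where $\|\cdot\|$ is the Euclidean norm. Let $D^{(1)}\theta:=(\theta_2-\theta_1,\dots,\theta_n-\theta_{n-1})$, let $\Dr$ be the $r$-fold iterate of $D^{(1)}$, and put $V^{(r)}(\theta):=n^{r-1}\|\Dr\theta\|_1$. The constrained and penalized \emph{trend filtering} estimators of order $r$ are
\begin{align*}
\hat\theta^{(r)}_V&:=\argmin_{\theta\in\R^n}\Big\{\|Y-\theta\|^2: V^{(r)}(\theta)\le V\Big\},\\
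\hat\theta^{(r)}_\lambda&:=\argmin_{\theta\in\R^n}\Big\{\tfrac12\|Y-\theta\|^2+\sigma\lambda V^{(r)}(\theta)\Big\},
\end{align*}
with tuning parameters $V,\lambda\ge0$. The case $r=1$ is total variation denoising \cite{ROF}, and the higher orders were introduced in \cite{SDN,KKBG}.

When only $V^{(r)}(\theta^*)$ is controlled (weak sparsity), minimax rates are due to Mammen and van de Geer \cite{MvdG} and Tibshirani \cite{Tib}. Our concern is strong sparsity, where $\Dr\theta^*$ has a small number $k$ of nonzero entries, so that $\theta^*$ is a discrete spline with $k$ knots. After work on the case $r=1$ \cite{DHL,LSRT}, Guntuboyina, Lieu, Chatterjee and Sen \cite{GLCS} treated all orders. Their main theorem \cite[Theorem 2.2]{GLCS} is a sharp oracle inequality for $\hat\theta^{(r)}_V$. For $V=V^{(r)}(\theta^*)$ and under a minimum length condition, it bounds the risk by a multiple of
\begin{equation}\label{rate}
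\sigma^2\,\frac{k+1}{n}\log\frac{en}{k+1}.
\end{equation}

The proof in \cite{GLCS} is long. It characterizes the tangent cones of the constraint set and covers them by a large finite family of simpler sets. These are controlled by metric entropy, obtained through fat shattering, and by a bound of Bellec \cite{Bel} for higher order convex cones. One of its lemmas rests on an explicit Toeplitz inverse and the Gohberg--Semencul formula. Ortelli and van de Geer \cite{OvdG} later developed a more direct method for the penalized estimator, based on \emph{interpolating vectors}. It is carried out for $r\le4$ and loses a factor of $\log n$ against \eqref{rate}. For $r=1$ and logistic loss, van de Geer \cite{vdG} removed the extra logarithm by bringing back entropy bounds. We know of no second proof of the theorem of \cite{GLCS} for general $r$.

In this paper we prove that theorem from three elementary lemmas, treating all orders at once. The argument also shows that the penalized estimator attains \eqref{rate} for every $r$.

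Section \ref{main} states the results, and Section \ref{ideas} explains the proof and the origin of its ingredients. Section \ref{disc} records some extensions. Complete proofs are in Appendices \ref{prelim}--\ref{tech}.

\section{Main Results}\label{main}

We fix $r\ge1$ and $n\ge2r$. The symbol $C_r$ stands for a positive constant that depends only on $r$ and may differ between occurrences.

\subsection{Results for the Constrained Estimator}

Given $\theta\in\R^n$, let $t_1<\dots<t_k$ be the positions of the nonzero entries of $\Dr\theta\in\R^{n-r}$, and let $s_1,\dots,s_k$ be the signs of these entries. (In \cite{GLCS} the knots are indexed by $j_i=t_i+1$.) Put $t_0:=0$, $t_{k+1}:=n-r+1$ and $s_0=s_{k+1}:=0$. The lengths of the polynomial pieces of $\theta$ are
\[
n_0:=t_1+r-1,\qquad n_i:=t_{i+1}-t_i\quad(1\le i\le k).
\]
With $n_{i*}:=\min\{n_i,n/(k+1)\}$, define
\begin{align*}
\delta_r^2(\theta)&:=\sum_{i=0}^k n_{i*}^{1-2r}\,I\{s_i\ne s_{i+1}\},\\
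\Delta_r(\theta)&:=\frac{k+1}{n}\log\frac{en}{k+1}
+\frac{\delta_r^2(\theta)}{n}\Big(\frac{n}{k+1}\Big)^{2r-1}\log\frac{en}{k+1}
+\Big(\frac{\delta_r(\theta)}{\sqrt n}\Big)^{1/r}.
\end{align*}
These are the quantities of \cite{GLCS}, except that for $k=0$ our $\delta_r$ vanishes while theirs is positive. This only strengthens the next statement, which is their Theorem 2.2 together with its high probability form.

\begin{theorem}\label{thm}
For every $V\ge0$ and $\theta^*\in\R^n$,
\begin{equation}\label{oracle}
R(\hat\theta^{(r)}_V,\theta^*)\le\inf_{\theta\in\R^n:\,V^{(r)}(\theta)=V}
\Big(\frac1n\|\theta-\theta^*\|^2+C_r\sigma^2\Delta_r(\theta)\Big).
\end{equation}
Moreover, for every $x>0$, with probability at least $1-e^{-x}$ the loss $\frac1n\|\hat\theta^{(r)}_V-\theta^*\|^2$ is at most the right side of \eqref{oracle} plus $4\sigma^2x/n$.
\end{theorem}

Our proof does not need the third term of $\Delta_r$.

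The \emph{minimum length condition} with constant $c\in(0,1]$ requires that $n_i\ge cn/(k+1)$ whenever $s_i\ne s_{i+1}$. It implies
\begin{equation}\label{minlen}
\delta_r^2(\theta)\le(k+1)\Big(\frac{cn}{k+1}\Big)^{1-2r}
\quad\text{and hence}\quad
\Delta_r(\theta)\le C_r(c)\,\frac{k+1}{n}\log\frac{en}{k+1},
\end{equation}
where $C_r(c)$ depends only on $r$ and $c$. We also recover \cite[Corollary 2.3]{GLCS}.

\begin{corollary}\label{cor}
If $\theta^*$ has $k$ knots and satisfies the minimum length condition with constant $c$, then for every $V\ge0$,
\[
R(\hat\theta^{(r)}_V,\theta^*)\le\big(V-V^{(r)}(\theta^*)\big)^2+C_r(c)\,\sigma^2\,\frac{k+1}{n}\log\frac{en}{k+1}.
\]
\end{corollary}

\subsection{Results for the Penalized Estimator}

\begin{theorem}\label{pen}
Let $\theta^*$ be as in Corollary \ref{cor}, and let
\[
\lambda=\Gamma\sqrt{\frac{n}{(k+1)^{2r-1}}\log\frac{en}{k+1}}\qquad\text{with }\Gamma\ge14\sqrt r.
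\]
Then
\[
R(\hat\theta^{(r)}_\lambda,\theta^*)\le C_r(c)\,\Gamma^2\sigma^2\,\frac{k+1}{n}\log\frac{en}{k+1}.
\]
\end{theorem}

\begin{remark}[Comparison to existing results]
For $r\ge2$, the bound of \cite{GLCS} for the penalized estimator has an extra term $\sigma^2(k+1)^{2r}/n$. Ortelli and van de Geer \cite{OvdG} avoid this term for $r\le4$, at the price of a second logarithm, with a tuning parameter of the same order as ours up to logarithms. Higher orders appear to have remained open; see also \cite{Cha}. We make no claim about the implicitly defined tuning parameter $\lambda^*$ of \cite{GLCS}, nor do we revisit the weak sparsity bound of that paper.
\end{remark}

\section{Proof Ideas}\label{ideas}

As usual \cite{OH,Bel}, the task is to bound $\ip Z\alpha$ by a multiple of $\|\alpha\|$, where $\alpha=\hat\theta-\theta$ and $\theta$ is the comparison vector in \eqref{oracle}.

Interpolate the signs $s_i$ by a smooth vector $q$ with entries in $[-1,1]$. Cut $\{1,\dots,n\}$ into $O(k+1)$ blocks of length at most $n/(k+1)$, in each of which $\theta$ has no knot and $q$ has one sign. The constraint $\|\Dr\hat\theta\|_1\le\|\Dr\theta\|_1$ then says that, inside the blocks, the entries of $\Dr\alpha$ whose sign disagrees with $q$ have total size $O(\delta_r(\theta)\|\alpha\|)$. Thus $\alpha$ is close on each block to a sequence whose $r$th differences have one sign. By Rolle's theorem such a sequence has at most $r$ monotone pieces. So the only probabilistic question is how well the noise can correlate with a monotone sequence, and that question does not involve $r$.

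The ingredients have clear precedents. Interpolating vectors are the main tool of \cite{OvdG}, and a smooth interpolation of the signs already appears in the analysis of the penalized estimator in \cite{GLCS}. Extra cut points are used in both papers. The splitting of a sequence according to the signs of its $r$th differences is from \cite{GLCS}. The passage from convex to piecewise monotone sequences is from \cite{Bel}. For $r=1$, related piecewise monotone approximations occur in \cite{LSRT}, and one-sided variation in \cite{Min}. The logarithmic size of the monotone cone is classical \cite[(D.12)]{ALMT}, and we reprove the version we need by standard dyadic blocking.

The saving comes from two changes in how these tools are combined. First, we use only the \emph{sign} of $q$ inside a block. In \cite{OvdG}, $|q|$ must stay below $1$ by a margin that dominates the noise coordinate by coordinate, which makes $q$ delicate to construct and costs a logarithm. Here any smooth step function will do. Second, the rare blocks with unusually large noise are handled by the Cauchy--Schwarz inequality alone. This produces $\log\frac{en}{k+1}$ rather than $\log (en)$, with no covering of the tangent cone.

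\section{Discussion}\label{disc}

\subsection{Weakening the assumption on the errors}
The risk bounds use the law of $Z$ only through Lemma \ref{noise}. Its proof needs only that the $Z_i$ are independent with $\E e^{aZ_i}\le e^{a^2/2}$ for all real $a$. All our risk bounds therefore hold for independent sub-Gaussian errors. Normality is used only for the high probability statement.

\subsection{Dropping the minimum length condition}
The block length $h$ in Proposition \ref{key} is a free parameter. Since always $\delta_r^2(\theta)\le k+1$, the choice $h=(n/(k+1))^{1/(2r)}$ shows that \eqref{oracle} also holds with $\Delta_r(\theta)$ replaced by $\big(\frac{k+1}{n}\big)^{1/(2r)}\log\frac{en}{k+1}$, wherever the knots lie.

\appendix

\section{Preliminaries}\label{prelim}

We quote two textbook facts. \emph{Doob's inequality} states that a nonnegative submartingale $U_1,\dots,U_l$ satisfies $\P\{\max_jU_j\ge y\}\le\E U_l/y$ for $y>0$. \emph{Gaussian concentration} \cite[Theorem 5.6]{BLM} states that $\P\{F(Z)>\E F(Z)+\sqrt{2x}\}\le e^{-x}$ for every $1$-Lipschitz $F$ and $x>0$.

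Write $y_+:=\max(y,0)$ and $y_-:=\max(-y,0)$, coordinatewise for vectors. For $\theta\in\R^n$ and $\tau\ge0$, define
\[
G_{\theta,\tau}(z):=\sup_{\eta\ne\theta}
\frac{\big[\ip z{\eta-\theta}-\tau\big(\|\Dr\eta\|_1-\|\Dr\theta\|_1\big)\big]_+}{\|\eta-\theta\|}.
\]
This is a finite supremum of $1$-Lipschitz functions of $z$, so it is $1$-Lipschitz. The next lemma is the standard basic inequality.

\begin{lemma}\label{basic}
Let $\hat\theta$ be either $\hat\theta^{(r)}_V$ with $V=V^{(r)}(\theta)$, or $\hat\theta^{(r)}_\lambda$ with $\lambda=n^{1-r}\tau$. Then
\[
\|\hat\theta-\theta^*\|^2\le\|\theta-\theta^*\|^2+\sigma^2G_{\theta,\tau}^2(Z).
\]
\end{lemma}

\begin{proof}
Put $\alpha:=\hat\theta-\theta$. In both cases
\[
\ip{\hat\theta-Y}{\alpha}\le\sigma\tau\big(\|\Dr\theta\|_1-\|\Dr\hat\theta\|_1\big).
\]
For the penalized estimator this is first order optimality. For the constrained estimator, the left side is nonpositive by the projection property and the right side is nonnegative. Hence $\ip{\hat\theta-\theta^*}\alpha\le\sigma G_{\theta,\tau}(Z)\|\alpha\|$, and so
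\[
\|\hat\theta-\theta^*\|^2-\|\theta-\theta^*\|^2=2\ip{\hat\theta-\theta^*}\alpha-\|\alpha\|^2\le\sigma^2G^2_{\theta,\tau}(Z).\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{The key estimate}

\begin{proposition}\label{key}
Let $\theta\in\R^n$ have $k$ knots, let $h\ge1$ be real, and let $\tau\ge14\sqrt{r\,h^{2r-1}\log(eh)}$. Then
\[
\E G^2_{\theta,\tau}(Z)\le C_r\Big[\Big(k+1+\frac nh\Big)\log(eh)+\tau^2\delta_r^2(\theta)\Big].
\]
\end{proposition}

We need three lemmas, which are proved in Appendix \ref{tech}. Say that a sequence \emph{has one sign} if it is nonnegative or nonpositive throughout. Call $\gamma\in\R^m$ a \emph{ramp} if it vanishes outside an interval on which it is monotone and has one sign. For $z\in\R^m$, set
\[
X(z):=\sup\{\ip z\gamma:\gamma\in\R^m\text{ is a ramp},\ \|\gamma\|\le1\}.
\]
If $m\le r$, then $\Dr$ maps $\R^m$ to the empty vector, which has norm zero.

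\begin{lemma}\label{noise}
If $Z\sim N_m(0,I_m)$, then $\E\exp(X^2(Z)/8)\le8m^2$.
\end{lemma}

\begin{lemma}\label{rolle}
For all $z,\alpha\in\R^m$,
\[
|\ip z\alpha|\le\sqrt{2r}\,X(z)\Big(\|\alpha\|+2m^{r-1/2}\|(\Dr\alpha)_-\|_1\Big).
\]
\end{lemma}

\begin{lemma}\label{interp}
Let $\theta\in\R^n$ have $k$ knots. There is $q\in[-1,1]^{n-r}$ with $q_{t_i}=s_i$ for $1\le i\le k$ and $\|\DrT q\|^2\le C_r\delta_r^2(\theta)$. Moreover, there is a set $S\supseteq\{t_1,\dots,t_k\}$ of at most $2k$ indices such that $q$ has one sign on every interval of indices disjoint from $S$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
Take $q$ and $S$ from Lemma \ref{interp}. Cut $\{1,\dots,n\}$ after each element of $S$ and after each multiple of $\lfloor h\rfloor$. This gives at most $2(k+1+n/h)$ blocks, each of length at most $h$. Fix $\eta\in\R^n$, put $\alpha:=\eta-\theta$, and write $\alpha_B$ and $Z_B$ for restrictions to a block $B$.

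\medskip\noindent
\textbf{Step I: the differences of the wrong sign.}
For a block $B=\{a,\dots,b\}$, the entries of $\Dr\alpha_B$ are the $(\Dr\alpha)_j$ with $j\in J_B:=\{a,\dots,b-r\}$. The interval $J_B$ is disjoint from $S$. Hence $\Dr\alpha=\Dr\eta$ on $J_B$, and there is $\epsilon_B\in\{-1,1\}$ with $\epsilon_Bq\ge0$ on $J_B$. Let
\[
v_B:=\|(\epsilon_B\Dr\alpha_B)_-\|_1=\sum_{j\in J_B}\big(\epsilon_B(\Dr\eta)_j\big)_-.
\]
For real $y$, the number $|y|-q_jy$ is always nonnegative, and it is at least $|y|$ when $j\in J_B$ and $\epsilon_By<0$. The sets $J_B$ are disjoint and $\ip q{\Dr\theta}=\|\Dr\theta\|_1$. Therefore
\begin{equation}\label{wrong}
\sum_Bv_B\le\|\Dr\eta\|_1-\ip q{\Dr\eta}
=\|\Dr\eta\|_1-\|\Dr\theta\|_1-\ip{\DrT q}\alpha.
\end{equation}

\medskip\noindent
\textbf{Step II: summing over blocks.}
Let $u:=\sqrt{24\log(eh)}$, so that $\tau\ge2\sqrt{2r}\,u\,h^{r-1/2}$. Put $X_B:=X(Z_B)$ and
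\[
W_B:=\begin{cases}\sqrt{2r}\,u&\text{if }X_B\le u,\\ \|Z_B\|&\text{if }X_B>u.\end{cases}
\]
In both cases $\ip{Z_B}{\alpha_B}\le W_B\|\alpha_B\|+\tau v_B$. In the first this is Lemma \ref{rolle} applied to $\epsilon_B\alpha_B$, and in the second it is the Cauchy--Schwarz inequality. Summing over $B$ and using \eqref{wrong}, we get
\[
\ip Z\alpha\le\Big[\Big(\sum_BW_B^2\Big)^{1/2}+\tau\|\DrT q\|\Big]\|\alpha\|
+\tau\big(\|\Dr\eta\|_1-\|\Dr\theta\|_1\big).
\]
The bracket does not depend on $\eta$, so it is an upper bound for $G_{\theta,\tau}(Z)$.

\medskip\noindent
\textbf{Step III: taking expectations.}
Signed coordinate vectors are ramps, so $\|Z_B\|^2\le hX_B^2$. The function $ye^{-y/8}$ decreases for $y\ge8$, so $X_B^2I\{X_B>u\}\le u^2e^{(X_B^2-u^2)/8}$. Since $e^{-u^2/8}=(eh)^{-3}$, Lemma \ref{noise} gives
\[
\E W_B^2\le2ru^2+h\,u^2(eh)^{-3}\cdot8h^2\le3ru^2.
\]
Consequently
\[
\E G^2_{\theta,\tau}(Z)\le288\,r\Big(k+1+\frac nh\Big)\log(eh)+2\tau^2\|\DrT q\|^2,
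\]
and Lemma \ref{interp} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Fix $\theta$ with $V^{(r)}(\theta)=V$ and with $k$ knots. Take $h=n/(k+1)\ge1$ and the smallest $\tau$ allowed in Proposition \ref{key}. With $G:=G_{\theta,\tau}(Z)$, we obtain
\[
\E G^2\le C_r\Big[k+1+\delta_r^2(\theta)\Big(\frac n{k+1}\Big)^{2r-1}\Big]\log\frac{en}{k+1}\le C_r\,n\Delta_r(\theta).
\]
Lemma \ref{basic} now gives \eqref{oracle}. By Gaussian concentration, $G^2\le2\E G^2+4x$ with probability at least $1-e^{-x}$. This proves the high probability bound for each fixed $\theta$. The infimum is deterministic, so the bound passes to it along a minimizing sequence, by continuity of probability. \qed

\subsection{Proof of Corollary \ref{cor}}

Write $V^*:=V^{(r)}(\theta^*)$. We choose $\theta$ in \eqref{oracle} with the help of the summation bound \eqref{sum} below.

If $V^*>0$, take $\beta$ with $\Dr\beta=\Dr\theta^*$ and $\|\beta\|\le\sqrt n\,V^*$, and let $\theta:=\theta^*+(V/V^*-1)\beta$. Then $\theta$ has the knots and signs of $\theta^*$ if $V>0$, and no knots if $V=0$.

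If $V^*=0$, let $\theta:=\theta^*+\beta$, where $\|\beta\|\le\sqrt n\,V$ and $\Dr\beta$ is $Vn^{1-r}$ times the coordinate vector at $\lceil(n-r)/2\rceil$. Then $\theta$ has either no knot or one knot with $n_0,n_1\ge n/4$.

In each case $V^{(r)}(\theta)=V$ and $\frac1n\|\theta-\theta^*\|^2\le(V-V^*)^2$. By \eqref{minlen} and the inequality $\log(en)\le(k+1)\log\frac{en}{k+1}$, we also have $\Delta_r(\theta)\le C_r(c)\frac{k+1}n\log\frac{en}{k+1}$. \qed

\subsection{Proof of Theorem \ref{pen}}

Take $\theta=\theta^*$, $h=n/(k+1)$ and $\tau=n^{r-1}\lambda=\Gamma\sqrt{h^{2r-1}\log(eh)}$. By \eqref{minlen},
\[
\tau^2\delta_r^2(\theta^*)\le\Gamma^2c^{1-2r}(k+1)\log(eh).
\]
The claim follows from Lemma \ref{basic} and Proposition \ref{key}. \qed

\section{Proofs of Key Technical Results}\label{tech}

\subsection{Proof of Lemma \ref{noise}}

Read a ramp starting from the end of its interval at which it is largest in absolute value, and continue to the end of $\{1,\dots,m\}$. Up to sign, it becomes a sequence $\gamma_1\ge\dots\ge\gamma_l\ge0$ with $l\le m$. The starting point, direction and sign divide the ramps into $4m$ classes. It suffices to show that the supremum $X_0$ over one class satisfies $\E e^{X_0^2/8}\le2m$. Relabel the corresponding coordinates of $\pm Z$ as $Z_1,\dots,Z_l$.

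For integers $0\le p\le\log_2l$, let $I_p:=\{i\le l:2^p\le i<2^{p+1}\}$ and
\[
M_p:=2^{-p/2}\max_{j\in I_p}\,(Z_{2^p}+\dots+Z_j)_+.
\]
Summation by parts gives $\sum_{i\in I_p}Z_i\gamma_i\le2^{p/2}\gamma_{2^p}M_p$. Monotonicity gives
\[
2^p\gamma_{2^p}^2\le2\sum_{2^{p-1}<i\le2^p}\gamma_i^2,
\qquad\text{so that}\qquad
\sum_p2^p\gamma_{2^p}^2\le2\|\gamma\|^2.
\]
By the Cauchy--Schwarz inequality, $X_0^2\le2\sum_pM_p^2$.

For $x>0$, Doob's inequality applied to $\exp\{x2^{-p/2}(Z_{2^p}+\dots+Z_j)\}$, $j\in I_p$, yields $\P\{M_p\ge x\}\le e^{-x^2/2}$. Hence $\E e^{M_p^2/4}\le1+\int_1^\infty y^{-2}\,dy=2$. The $M_p$ are independent and there are at most $1+\log_2m$ of them. Thus $\E e^{X_0^2/8}\le2m$. \qed

\subsection{Proof of Lemma \ref{rolle}}

Suppose first that $\gamma\in\R^m$ satisfies $\Dr\gamma\ge0$. If a sequence has $p+1$ nonzero entries of alternating signs, then the $p$ increments between these entries alternate in sign, and each increment contains a first difference of its own sign. So applying $D^{(1)}$ lowers the number of sign changes by at most one. As $\Dr\gamma$ has no sign change, $D^{(1)}\gamma$ has at most $r-1$. Hence $\{1,\dots,m\}$ splits into at most $r$ intervals on which $\gamma$ is monotone. Splitting each of these where $\gamma$ changes sign writes $\gamma$ as a sum of at most $2r$ ramps with disjoint supports. The negative of a ramp is a ramp, so the Cauchy--Schwarz inequality gives
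\begin{equation}\label{cone}
|\ip z\gamma|\le\sqrt{2r}\,X(z)\|\gamma\|\qquad\text{whenever }\Dr\gamma\ge0.
\end{equation}
For $m\le r$ this holds for all $\gamma$ and proves the lemma, so let $m>r$.

For every $w\in\R^{m-r}$ there is $\beta\in\R^m$ with
\begin{equation}\label{sum}
\Dr\beta=w\qquad\text{and}\qquad\|\beta\|\le m^{r-1/2}\|w\|_1.
\end{equation}
Indeed, apply the map $y\mapsto(0,y_1,y_1+y_2,\dots)$ to $w$ a total of $r$ times. After the first application all entries are at most $\|w\|_1$ in absolute value, and each further application multiplies this bound by at most $m$.

Take $w=(\Dr\alpha)_-$. Both $\beta$ and $\alpha+\beta$ have nonnegative $r$th differences. By \eqref{cone},
\[
|\ip z\alpha|\le|\ip z{\alpha+\beta}|+|\ip z\beta|\le\sqrt{2r}\,X(z)\big(\|\alpha\|+2\|\beta\|\big),
\]
and \eqref{sum} completes the proof. \qed

\subsection{Proof of Lemma \ref{interp}}

Let $g$ be the distribution function of the density proportional to $y^r(1-y)^r$ on $[0,1]$. It increases from $0$ to $1$, it has $g(1/2)=1/2$, and its derivatives of orders $1,\dots,r$ vanish at $0$ and $1$. Define $Q:\R\to[-1,1]$ to be zero outside $[0,n-r+1]$ and
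\[
Q(y):=s_i+(s_{i+1}-s_i)\,g\Big(\frac{y-t_i}{t_{i+1}-t_i}\Big)\qquad\text{for }y\in[t_i,t_{i+1}],\ 0\le i\le k.
\]
Then $Q$ is $r$ times continuously differentiable, and $Q(t_i)=s_i$. It changes sign only at midpoints $(t_i+t_{i+1})/2$ with $1\le i<k$. Put $q_j:=Q(j)$ for $1\le j\le n-r$, and let $S$ consist of $t_1,\dots,t_k$ and the integer parts of these midpoints. Only the norm bound remains to be checked.

Since $Q$ vanishes at all integers outside $\{1,\dots,n-r\}$, for $1\le j\le n$ we have
\[
\big(\DrT q\big)_j=\sum_{l=0}^r(-1)^{r-l}\binom rlQ(j-l)
=(-1)^r\int_{[0,1]^r}Q^{(r)}(j-y_1-\dots-y_r)\,dy.
\]
Square, apply Jensen's inequality, and sum over all integers $j$. The sum over $j$ and the integral over $y_1$ combine into an integral over $\R$, which gives
\[
\|\DrT q\|^2\le\int_\R\big(Q^{(r)}\big)^2
=\Big(\int_0^1\big(g^{(r)}\big)^2\Big)\sum_{i=0}^k(s_{i+1}-s_i)^2(t_{i+1}-t_i)^{1-2r}.
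\]
Finally, $t_{i+1}-t_i=n_i$ for $i\ge1$, while $t_1-t_0=n_0-r+1\ge n_0/r$ because $n_0\ge r$. The last sum is therefore at most $4r^{2r-1}\delta_r^2(\theta)$. \qed

\end{document}
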